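\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}

\title{A Complexity Dichotomy for Sliding-Block Puzzles:\\
Every Set of Rectangles but a Single Square Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of sliding rectangular blocks in a rectangular box, for every set of allowed integer block sizes. If the set consists of one square, the puzzle is solvable in polynomial time. In every other case it is PSPACE-complete. The boundary is the same whether the goal is to move a given block at all, to bring it to a given position, or to reach a given configuration (the Warehouseman's Problem). It is also the same for bricks in every higher dimension. This answers, for translational motion, a question of Hearn and Demaine, who proved hardness for dominoes.

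In particular, the Fifteen Puzzle with several empty cells becomes PSPACE-complete once $2\times2$ pieces are allowed, and identical $1\times3$ or $2\times3$ pieces are hard by themselves. The box has no obstacles, and no block is fixed or restricted in its direction of motion.
\end{abstract}

\section{Introduction}

\paragraph*{Motivating Question: Which Blocks Make a Puzzle Hard?}
A sliding-block puzzle consists of rectangular pieces in a rectangular box, to be rearranged without lifting them. Gardner \cite{Gardner} asked whether such puzzles can be solved efficiently. For unit squares they can \cite{Wilson,KMS}. Hopcroft, Schwartz, and Sharir \cite{HSS}, looking for the simplest geometry in which motion planning is intractable, proved PSPACE-hardness for rectangles of unbounded sizes. Hearn and Demaine \cite{HD} proved it for dominoes, and raised the general question of how the complexity depends on the allowed block types and on the goal.

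Hardness for dominoes does not pass to larger pieces, except by scaling. Later work reached square pieces by changing the container or the rules. Solovey and Halperin \cite{SH} proved hardness for congruent squares among polygonal obstacles, and Abrahamsen et al.\ \cite{Abr} did so in a simple polygon. Brunner et al.\ \cite{Bru} treated unit squares with prescribed directions of motion and fixed blocks. In these results the obstacles or the boundary carry the structure of the computation. For a plain box, we know of no classification even for $1\times3$ pieces, or for squares of two sizes.

In this paper we settle all cases. A \emph{type} is a rectangle with integer sides. A block of that type may be placed in either orientation, and it then moves by translation.

\begin{thm}\label{main}
Let $S$ be a nonempty set of types. If $S$ consists of a single square, then moving a block, relocating a block, and reaching a configuration are decidable in polynomial time. Otherwise all three problems are PSPACE-complete.
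\end{thm}

\paragraph*{Hardness Framework.}
We reduce from the Nondeterministic Constraint Logic (NCL) of \cite{HD}. The difficulty is to contain the empty space: every wall is made of movable pieces, whose sizes we do not get to choose. When all sides are at least $2$, we keep the empty space too thin for a wall to enter. A $1\times c$ bar can enter any empty cell, so for bars we arrange that no wall points at one. A unit square can enter an empty cell from any direction. In that case we let the empty space escape along whole rows and columns, and show that it can do no harm there.

Two ingredients have precedents. Rows of blocks that slide through a small amount of slack appear in \cite{HD,Abr}, and the block with three positions in two of our \OR{} gadgets follows the domino gadget of \cite{HD}. We take the domino case itself from \cite{HD}.

\paragraph*{Roadmap.}
Section~\ref{model} defines the problems and identifies the minimal cases. Section~\ref{framework} gives the parts of the reduction that the cases share. Section~\ref{hardness} gives the three constructions. Section~\ref{easy} gives the algorithm for one square and completes the dichotomy.

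\section{Sliding-Block Problems}\label{model}

\subsection{Grid Formulation}

Cell $(x,y)$ is the unit square with lower left corner $(x,y)\in\mathbb Z^2$. A \emph{configuration} is a placement of labeled, nonoverlapping blocks, with types in $S$, on the cells of a $W\times H$ box. It is given cell by cell. The \emph{position} of a block is its lower left cell. A \emph{move} translates one block by one unit horizontally or vertically, giving another configuration. We consider three questions about a starting configuration.
\begin{enumerate}
\item \textsc{Move}: can a given block ever be moved?
\item \textsc{Relocate}: can a given block reach a given position?
\item \textsc{Reconfigure}: can a given configuration be reached?
\end{enumerate}
All three are in PSPACE, by guessing the moves and applying Savitch's Theorem \cite{Savitch}.

\subsection{Continuous Motion and Scaling}

The following rounding argument is of a familiar kind; compare \cite{Alp} for squares.

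\begin{lem}\label{round}
The three answers do not change if the blocks may translate continuously and simultaneously. Hence they do not change when all lengths are multiplied by a positive integer.
\end{lem}

\begin{proof}
For a placement $z$ with real positions and $\theta\in[0,1)^2$, let $z^\theta$ replace each position $p$ by $\lfloor p+\theta\rfloor$. This preserves each inequality $x+w\le x'$, $0\le x$, or $x+w\le W$ with $w,W$ integers, so $z^\theta$ is a configuration. When the first coordinate of $\theta$ passes a breakpoint, some blocks shift right by one. They can do so one at a time, rightmost first. The second coordinate is similar. Thus all $z^\theta$ lie in one reachability class.

For generic $\theta$, a small change in $z$ does not change $z^\theta$. So the class is constant along a continuous motion. Finally, rounding fixes integer positions, and a block that is away from its starting position in $z$ is away from it in some $z^\theta$.
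\end{proof}

If $S$ is not a single square, it contains a nonsquare type or two different squares. Hardness passes to supersets. By Lemma~\ref{round}, it therefore suffices to treat
\[
S=\{a\times c\}\qquad\text{and}\qquad S=\{a\times a,\ c\times c\},\qquad\text{with } a<c \text{ coprime.}
\]
We fix such an $S$ in the next two sections. Constants may depend on $S$.

\section{Hardness Framework}\label{framework}

\subsection{Contact Networks}

An \AND/\OR{} constraint graph is a cubic multigraph with red and blue edges. An \OR{} vertex has three blue edges, at least one of which must point inward. An \AND{} vertex has one blue and two red edges, and the blue edge or both red edges must point inward. A step reverses one edge and must preserve these constraints. An \OR{} is \emph{protected} if two designated edges never both point inward in a reachable orientation. We give each loop a fixed direction and never need to reverse it. At an \OR{} with a loop, the two ends of the loop are the designated pair.

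\begin{thm}[Hearn and Demaine \cite{HD}]\label{ncl}
For planar \AND/\OR{} graphs in which every \OR{} is protected, it is PSPACE-complete to decide whether a given edge can be reversed, and whether a given orientation can be reached.
\end{thm}

Given such a graph, we use one gadget for each vertex. Each edge becomes a \emph{wire}, which is a chain of gadgets called \emph{links}. Consecutive gadgets share a \emph{contact}, which either of them may \emph{hold}. An \AND{} has contacts $\alpha,\beta$ for its red edges and $\gamma$ for its blue edge. An \OR{} has contacts $\lambda,\rho$ for its designated edges and $\mu$ for the third.

Each construction will specify a class of \emph{standard} configurations, and the contacts held in them. A standard configuration is \emph{safe} if, at every \OR, at least one of $\lambda,\rho$ is held by a link. The puzzle \emph{realizes} the graph if the following conditions hold.
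\begin{enumerate}
\item[(R1)] No contact is held twice. Every link and every \OR{} holds a contact. Every \AND{} holds $\gamma$, or holds both $\alpha$ and $\beta$.
\item[(R2)] Every move from a safe standard configuration gives a standard configuration. It changes the set of contacts held by links in at most one element.
\item[(R3)] Each gadget has \emph{pure states}. A link or \OR{} has one for each contact, holding that contact only. An \AND{} has two, holding $\{\gamma\}$ and $\{\alpha,\beta\}$. A choice of pure states with no contact held twice determines a standard configuration. Two such configurations are connected by moves if they differ in one gadget only, provided, for an \OR, that one of its two states is $\mu$.
\item[(R4)] A link that holds a contact releases it exactly when a specified block moves, and that block has only one position to move to.
\end{enumerate}

\begin{lem}\label{realize}
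If realizations can be constructed in polynomial time, then all three problems are PSPACE-hard.
\end{lem}

\begin{proof}
We encode an orientation by pure states. Each link holds its contact nearer the tail of its edge. An \AND{} takes state $\{\gamma\}$ if its blue edge points inward, and $\{\alpha,\beta\}$ otherwise. An \OR{} takes state $\mu$ if that edge points inward, and otherwise the state of its unique inward edge. We start from the encoding of the initial orientation.

To reverse an edge, first switch the gadget at its old head to its new state. Then switch the links in order, beginning at that end. Last, switch the gadget at the new head. All these changes are allowed by (R3). In particular, by protection, an \OR{} changes state only when its $\mu$ edge reverses.

Conversely, a wire with $m$ links has $m+1$ contacts, so by (R1) at most one of them is not held by a link. Choose a \emph{reference end} for each edge. Given a standard configuration, direct the edge toward that end exactly when the contact there is not held by a link. Whenever a vertex gadget holds a contact, its edge then points toward it. So the orientation is legal, by (R1). For every choice of reference ends, the encoding of an orientation is read as that orientation, and a move as in (R2) reverses at most one edge.

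We claim that every reachable configuration is standard and safe. By (R2), the first exception along a sequence of moves is standard but unsafe. The offending contacts $\lambda,\rho$ lie on different wires, by the count above. Choosing them as reference ends gives a reachable orientation that violates protection. This proves the claim.

Thus an orientation is reachable if and only if its encoding is. An edge can be reversed if and only if the link at its initial tail can release the contact there. By (R4), this is an instance of both \textsc{Move} and \textsc{Relocate}. Apply Theorem~\ref{ncl}.
\end{proof}

\subsection{Plans}

Draw the constraint graph without crossings on a grid of polynomial size, with edges as rectilinear paths \cite{Valiant}. Refine the grid, and replace each vertex by a fixed drawing of its gadget. The cyclic order of the wires causes no trouble, because $\alpha,\beta$ are interchangeable, as are $\lambda,\rho$. Each straight piece of a wire will be a link, and each bend a contact. We may add detours to wires, and short dead-end branches, by refining further. We call the result a \emph{plan}, and its nodes (including bends and dead ends) \emph{junctions}.

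Each maximal straight path in our plans has $O(1)$ junctions. We also assume \emph{general position}: two junctions share a row or column only if a straight path of the plan joins them. To arrange this, refine the grid by twice the number of junctions, and shift each maximal horizontal or vertical path, including those with one junction, to a grid line of its own.

\subsection{Filling the Box}

Our first two constructions place a mechanism along the plan and pack the remaining space with \emph{filler}. Let $M=ac$, and call a rectangle \emph{large} if both its sides are at least $2M^2+2M$.

\begin{lem}\label{fill}
Suppose $a\ge2$, or $S=\{1\times c\}$. Every large rectangle has a packing that covers all its boundary cells and in which no block can move within the rectangle. The four corner blocks may be given any one type and orientation.
\end{lem}

\begin{proof}
Every integer at least $(a-1)(c-1)$ is a nonnegative integer combination of $a$ and $c$. So a rectangle with one side divisible by $M$ and the other at least $M-1$ can be cut into strips of widths $a$ and $c$, and tiled.

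Pack a square of side $2M-1$ with the rectangle $[0,M)\times[0,M-1)$ and its three images under quarter turns about the center. Only the central cell is empty. If $a\ge2$, no block fits into it. If $S=\{1\times c\}$, it touches only long sides of bars, so again no block can enter it.

Any integer at least $2M^2+2M$ is a sum of terms $M$ and $2M-1$, with first and last term $M$: fewer than $M$ terms $2M-1$ suffice to fix its residue modulo $M$. Divide both sides of the large rectangle in this way. Each resulting piece is tileable or is a square of side $2M-1$. The corner pieces are $M\times M$ and can be tiled by any type.
\end{proof}

A \emph{mechanism} has a fixed pattern at each junction, and a straight \emph{arm} of constant thickness along each edge of the plan. Horizontal arms repeat with a period $p_x$ and vertical arms with a period $p_y$. We require that the complement of each junction pattern, with its arms prolonged to infinity, be a disjoint union of four quadrants opening to the northwest, northeast, southeast, and southwest. Consecutive quadrants are separated by an arm or meet along a ray, which we call a \emph{cut}. We specify a quadrant by its corner cell.

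An arm fixes the displacement between its two junctions exactly in the transverse direction, and modulo the period along its length. This gives its \emph{offset} in $\mathbb Z_{p_x}\times\mathbb Z_{p_y}$. The plan is \emph{balanced} if the offsets sum to zero around every cycle. If the vertex gadgets are drawn as trees, then to balance a plan it suffices that each wire's total offset can be adjusted arbitrarily.

\begin{lem}\label{layout}
The mechanism of a balanced plan can be placed, in polynomial time, in a box whose remaining area is partitioned into large rectangles.
\end{lem}

\begin{proof}
Choose residues for the junctions that agree with the offsets. Magnify the plan by a large constant $N$. Since straight paths have $O(1)$ junctions, we can move each junction by $O(1)$, independently of $N$, so that it has the chosen residue and its arms line up. Take a box with margin $N$.

Draw the cuts one at a time, each until it meets the mechanism, an earlier cut, or the side of the box. By general position, no cut comes near another junction. No reflex corner remains, so all the pieces are rectangles. Opposite sides of a piece come from different grid lines of the plan or from the box, so they are at least $N-O(1)$ apart.
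\end{proof}

\section{PSPACE-completeness}\label{hardness}

\subsection{Thick Blocks}

Suppose $a\ge2$. Choose an oriented type $F$ of width $w$ and height $h$, with $w$ or $h$ odd. This is possible because $a$ and $c$ are coprime. All mechanism blocks, and all corner blocks of the filler, are translates of $F$. The periods are $w$ and $h$.

\paragraph*{Lanes and Crossings.}
A horizontal \emph{lane} is an $(mw+1)\times h$ rectangle containing $m$ blocks. Each block has a west and an east position, one unit apart. Vertical lanes are analogous. Except at the center of an \OR, a lane ends against the filler, at a junction called a \emph{cap}.

A contact is a crossing of two lanes, each of which continues to a cap. The lanes share a block, whose \emph{home} is their intersection. In each lane, home is one of the block's two positions, and the other position is the one toward the cap. A gadget holds the contact when the block is displaced along its lane.

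A block displaced vertically still covers $h-1\ge1$ rows of its home, so it obstructs the horizontal lane just as it does at home. Consequently, in every horizontal lane, if a block is in its east position then so are all blocks east of it. The same holds in the other three directions.

\paragraph*{Links and \AND{} Vertices.}
A link is a lane with one contact toward each end. An \AND{} is a horizontal lane with $\gamma$ toward its west end and $\alpha,\beta$ toward its east end. If $\gamma$ is not held, its block counts as being in its east position, so $\alpha$ and $\beta$ are held. Likewise, a link holds at least one contact.

\paragraph*{\OR{} Vertices.}
Three lanes meet, each with a contact toward its far end:
\[
\lambda:\ x<w,\ 0\le y<h;\qquad
\rho:\ 0\le x<w,\ y<h;\qquad
\mu:\ x\ge w-1,\ h-1\le y<2h-1.
\]
The first two share their last block $X$, whose positions are $(0,0)$, $(-1,0)$, and $(0,-1)$. At $(-1,0)$ it forces the gadget to hold $\lambda$, and at $(0,-1)$ to hold $\rho$. At $(0,0)$ it covers cell $(w-1,h-1)$ of the third lane, and forces the gadget to hold $\mu$.

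\paragraph*{Graphs.}
The quadrants have the following corner cells. Other caps are obtained by reflecting, or by exchanging the two coordinates together with $w$ and $h$.
\[
\begin{array}{l|cccc}
 & \text{NW} & \text{NE} & \text{SE} & \text{SW}\\\hline
\text{cap of lane } x\le0,\ 0\le y<h & (0,h) & (1,1) & (1,0) & (0,-1)\\
\text{crossing with home } (0,0) & (-1,h) & (w,h) & (w,-1) & (-1,-1)\\
\text{center of \OR} & (w-2,h) & (w-1,2h-1) & (w,h-2) & (-1,-1)
\end{array}
\]
In a horizontal link, the west home is an east position and the east home is a west position. So its offset going east is $(-1,0)$. Similarly, a link going north has offset $(0,-1)$. A rectangular detour replaces one link by three in the same direction and two that cancel. It changes the offset by $\pm(2,0)$ or $\pm(0,2)$. Replacing one bend by a staircase of three changes it by $(\pm1,\pm1)$. Give every wire a bend. Then all three changes are available and repeatable, and they generate $\mathbb Z_w\times\mathbb Z_h$, because $w$ or $h$ is odd. We can therefore balance the plan and apply Lemmas~\ref{layout} and~\ref{fill}.

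A configuration is standard if the filler is in place and each other block is in one of its listed positions.

\begin{lem}\label{thickclosed}
Every move from a safe standard configuration gives a standard configuration.
\end{lem}

\begin{proof}
A lane block cannot pass its two positions along the lane, because the next block or the filler stops it. Filler also prevents it from moving across the lane, unless it is a shared block at home or is $X$ at $(0,0)$. In those cases it can move only to its listed positions.

A filler block can move only if an entire side, of length at least $2$, faces empty cells of the mechanism. Outside the shared rectangles, a lane has at most one empty slice, of thickness $1$. So a block facing only the side of a lane cannot move. At the displayed cap, the northeast and southeast corner blocks are stopped by the filler cells $(0,h)$ and $(0,-1)$.

It remains to check the northwest and southeast corner blocks at an \OR. The first is at $(-1,h)$. The filler cell $(w-1,2h-1)$ stops it from moving east. To move south, it needs $(0,h-1)$ and $(-1,h-1)$ empty. The first condition puts $X$ at $(0,-1)$. The second puts the preceding block of the $\lambda$ lane in its west position. The \OR{} would then hold both $\rho$ and $\lambda$, contrary to safety. Symmetrically, the southeast block, at $(w,-1)$, can move west only if $(w-1,0)$ and $(w-1,-1)$ are empty, which again contradicts safety.
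\end{proof}

\begin{thm}\label{thick}
If $a\ge2$, all three problems are PSPACE-complete.
\end{thm}

\begin{proof}
We have checked (R1). A contact changes status only when its shared block moves, and a displaced shared block can only return home. With Lemma~\ref{thickclosed}, this gives (R2) and (R4).

In a pure state of a link or \AND, all its blocks are pushed toward one end. In a pure state of an \OR, $X$ is in the corresponding position, that lane is pushed outward, and the other blocks of the other two lanes are pushed inward. A link or \AND{} changes state by shifting its blocks one at a time. An \OR{} changes from $\mu$ to $\lambda$ or $\rho$ by shifting that lane outward, ending with $X$, and then shifting the $\mu$ lane inward. These moves use only contacts held in the old or new state. So (R3) holds, and Lemma~\ref{realize} applies.
\end{proof}

\subsection{Bars}

Suppose $S=\{1\times c\}$ with $c\ge3$. Both periods are $c$. The mechanism now includes \emph{wall} bars, which separate its moving parts from the filler. Figure~\ref{barsfig} shows the main junctions.

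\begin{figure}[htbp]
\centering
\begin{minipage}{0.92\linewidth}
\small
\begin{verbatim}
. . . . . . . .     . . | + ^ . . . .     . . . . ^ + v .     . . . ^ + o | .
. . . . . . . .     . . v o | . . . .     . . . . | o ^ .     . . . | o + v .
. . . . . . ^ .     . . ^ + v . . . .     . . . . v + | .     . . . v + + ^ .
< = > < = > | .     . . | + < = > < =     . ^ < = > + v .     > < = > + o | .
+ + o + + o v .     . . v a b + o o +     . | l X X X ^ .     + o + + o + v .
= > < = > + ^ .     > < = > + < = > <     . v + Y Y Y | .     = > < = > + ^ .
. . . . ^ + | .     . . . ^ + ^ . . .     . ^ + r o o v .     . . . . ^ o | .
. . . . | o v .     . . . | o | . . .     . | o + < = > .     . . . . | + v .
. . . . v + ^ .     . . . v + v . . .     . v + + ^ . . .     . . . . v + ^ .

   (a) Turn          (b) End of AND           (c) OR             (d) Fork
\end{verbatim}
\end{minipage}
\caption{\label{barsfig}Junctions for $c=3$; the middle row is $y=0$. Double arrows are wall bars and dots are filler. Solid cells are marked \texttt{+} and open cells \texttt{o}. The letters \texttt{a}, \texttt{b}, \texttt{l}, \texttt{r} mark $\alpha,\beta,\lambda,\rho$. Contact $\mu$ is the rightmost cell of $X$.}
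\end{figure}

\paragraph*{Links and Linings.}
A link is a row or column of $mc+1$ cells containing $m$ bars lengthwise, each with two positions. Its end cells are its contacts. A gadget holds the contacts that it covers, so a link always holds one. Only cells whose distance from the ends is a multiple of $c$ can be empty. We call these cells \emph{open} and the others \emph{solid}.

On each side of a link runs a \emph{lining}, a parallel line of wall bars placed end to end. At an end of the link, continue the lining periodically if necessary, and consider its bar alongside the contact. The \emph{reach} $r\in\{0,\dots,c-1\}$ is the number of cells by which this bar extends past the contact toward the middle of the link.

The two ends may prescribe different phases for a lining. We can reconcile reaches $r,r'$ whenever
\begin{equation}\label{reach}
r+r'\le c-1.
\end{equation}
To do so, interrupt the lining by $c-1-r-r'$ perpendicular bars, at distances congruent to $r+1,\dots,c-1-r'$ from the first contact. Their ends face solid cells. Prolong these bars outward by further bars, forming a fully tiled dead-end arm, which we call a \emph{spur} and add to the plan.

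\paragraph*{Turns and Caps.}
At a turn, two links share the contact $(0,0)$ and leave it, up to rotation, to the west and south. On the inside, one lining ends by covering $(-1,-1)$ and the other ends against it. The reaches are $0$ and $1$, in either order. On the outside, the horizontal lining ends at $(0,1)$ and the vertical lining at $(1,c-1)$, or we use the mirror image. The reaches are $c-1$ and $0$, in either order. The inside and outside choices are independent.

A link that arrives at $(0,0)$ from the south may instead end in a \emph{cap}. Both linings then end in row $0$, and a horizontal wall bar has position $(-1,1)$.

\begin{lem}\label{lining}
Suppose a chain of links joined by turns has two consecutive left turns and two consecutive right turns. Then (\ref{reach}) can be satisfied throughout, whatever reaches are prescribed at the ends of the chain.
\end{lem}

\begin{proof}
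Treat each side separately. Some link $e$ has this side on the inside of both its turns. At each turn, give reach $0$ to the link farther from $e$. Every link other than $e$ then has reach $0$ at one end. For $e$ the sum is $2\le c-1$.
\end{proof}

\paragraph*{\AND{} Vertices.}
Place $m$ bars in cells $0,\dots,mc+1$ of row $0$. Bar $i$ has position $(ic+p_i,0)$, where $0\le p_0\le\dots\le p_{m-1}\le2$. The open cells are those with $x\equiv0,1\pmod c$. Links leave northward from $\alpha=(0,0)$ and $\delta=(mc+1,0)$, and southward from $\beta=(1,0)$ and $\gamma=(mc,0)$. If $\gamma$ is not held, every $p_i$ is $0$, so $\alpha$ and $\beta$ are held.

The chain leaving $\delta$ is a \emph{dummy wire}. It ends in a cap and counts as part of the gadget. In the pure states, all $p_i$ are $0$ or all are $2$, and the dummy wire is pushed toward its cap, leaving $\delta$ available.

At the west end, the linings of the $\alpha$ link start at $(-1,0)$ and $(1,2)$. Those of the $\beta$ link start at $(0,-2)$ and $(2,-2)$. Those of row $0$ start at $(1,1)$ and $(2,-1)$. A spur of thickness $1$ runs west from $(0,-1)$. The east end is the mirror image. The upper lining of row $0$ consists of exactly $m$ bars. The lower lining is interrupted by a spur of $c-2$ bars, in columns congruent to $2,\dots,c-1$, so these face solid cells.

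\paragraph*{\OR{} Vertices.}
This gadget has two horizontal bars. Bar $X$ has positions $(0,0)$, $(-1,0)$, $(0,-1)$, and bar $Y$ has positions $(0,-1)$, $(0,-2)$. All cells that they can cover are open. Links leave southward from $\lambda=(-1,0)$ and $\rho=(0,-2)$, and northward from $\mu=(c-1,0)$. In its three positions, $X$ covers $\mu$, covers $\lambda$, or forces $Y$ to cover $\rho$. These give the pure states, with $Y$ at $(0,-1)$ in the first two.

There are horizontal wall bars at positions $(-1,1)$ and $(1,-3)$. Call the first one $T$. The linings of the $\mu$ link run north from $(c-2,2)$ and $(c,-2)$. The other two links run side by side in a single arm, with linings running south from $(-2,1)$ and $(1,-4)$.

These two links separate at a \emph{fork}. Shift the row numbers by a multiple of $c$ so that the $\lambda$ link ends at $(-1,0)$. Its lining ends at $(-2,2)$, after a whole number of bars. The next link runs west from $(-1,0)$, with linings starting at $(-2,1)$ and $(-1,-1)$. The $\rho$ link continues south with its east lining, and gains a west lining starting at $(-1,-2)$. Its open rows are congruent to $-2$, so $(0,0)$ and $(0,-1)$ are solid.

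\paragraph*{Graphs.}
An ordinary link has offset zero between its contacts. An \AND{} with dummy wires at both $\alpha$ and $\delta$ acts as a link between $\beta$ and $\gamma$, with offset $(-1,0)$. By inserting such links, and their quarter turns, in detours of the wires, we balance the plan. Next add detours to both sides of each chain of ordinary links, so that Lemma~\ref{lining} applies. For the $\lambda$ and $\rho$ wires, we apply that lemma from the fork onward. Finally add the required spurs. These last two steps do not affect balance.

The base and tip of a spur clearly have four quadrants. For the other junctions, the corner cells are as follows.
\[
\begin{array}{l|cccc}
 & \text{NW} & \text{NE} & \text{SE} & \text{SW}\\\hline
\text{turn} & (0,2) & (1,c) & (2,c-1) & (-2,-2)\\
\text{cap} & (c-2,2) & (c-1,1) & (2,0) & (-2,1)\\
\text{west end of \AND} & (-2,0) & (2,2) & (3,-2) & (-1,-2)\\
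\text{\OR} & (c-3,2) & (c+1,-3) & (2,-4) & (-3,1)\\
\text{fork} & (-3,2) & (2,0) & (2,-1) & (-2,-2)
\end{array}
\]
Fill the box by Lemmas~\ref{layout} and~\ref{fill}. A configuration is standard if the walls and filler are in place and each other bar is in a listed position.

\begin{lem}\label{barsclosed}
Every move from a safe standard configuration gives a standard configuration.
\end{lem}

\begin{proof}
No filler bar touches an open cell, and no end of a wall bar faces one. Along a link or an \AND, any $c$ consecutive cells include a solid one. So each long side of a wall bar faces a solid, wall, or filler cell, with two possible exceptions at an \OR. The vertical bar at $(c,-2)$ cannot move west, because $Y$ covers $(c-1,-1)$ or $(c-1,-2)$. Bar $T$ can move south only if $\lambda$ is empty and $X$ is at $(0,-1)$. In that case no link holds $\lambda$ or $\rho$, contrary to safety.

For the same reasons, no bar of a link or \AND{} can move sideways. The one extra case is the top bar of the $\lambda$ link, which $Y$ stops from moving east. Lengthwise, each link and each \AND{} is bounded by wall cells or by the solid cell $(0,0)$ of a fork, except at $\rho$ and $\mu$. If its link holds $\rho$, then $Y$ is in row $-1$ and stops it from advancing. If its link holds $\mu$, there are two cases. Either $X$ is in row $-1$ and stops it, or $X$ covers $\lambda$. In the second case safety implies that a link holds $\rho$, so $Y$ is in row $-1$ and stops it.

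Finally consider $X$ and $Y$. They are enclosed by walls and by the solid cells $(-1,-1)$ and $(-1,-2)$. The first of these cells also keeps $X$ from moving south from position $(-1,0)$. Both bars always meet column $0$, so $X$ stays above $Y$. Only the listed positions remain.
\end{proof}

\begin{thm}\label{bars}
If $S=\{1\times c\}$ with $c\ge2$, all three problems are PSPACE-complete.
\end{thm}

\begin{proof}
For $c=2$, Hearn and Demaine \cite{HD} prove \textsc{Move} and \textsc{Reconfigure} hard, by a construction in which no block can rotate. Their distinguished block has just one other position, which gives \textsc{Relocate}.

For $c\ge3$ we have checked (R1). Each bar of a link can cover at most one contact, and a bar covering one can only retreat from it. The same is true at $\beta$ and $\gamma$ when an \AND{} serves as a link, except that its end bars have a third position. We use (R4) only at the ends of wires, where the links are ordinary. Lemma~\ref{barsclosed} gives (R2). Links and \AND{}s change pure state by shifting their bars in order. An \OR{} changes from $\mu$ to $\lambda$ by moving $X$ west, and from $\mu$ to $\rho$ by moving $Y$ and then $X$ south. This gives (R3), and the proof of Lemma~\ref{realize} applies.
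\end{proof}

\subsection{Unit Squares and Larger Squares}

Suppose $S=\{1\times1,\ c\times c\}$ with $c\ge2$. Here we use no filler. In this section, ``block'' means a $c\times c$ square.

\paragraph*{Layout.}
Divide the box into a grid of $c\times c$ \emph{sites}. Draw the plan on this grid, with a margin, so that both coordinates of every junction are multiples of $4$. Certain junctions are \emph{rooms}. Every other site is the \emph{home} of one block. A \emph{run} is a maximal horizontal or vertical sequence of non-room sites with a room at one or both ends. A site lies in at most one horizontal and one vertical run. Blocks whose sites have two odd coordinates lie in no run; we call them \emph{pillars}.

\paragraph*{Gadgets.}
Each gadget is a rooted tree of rooms, joined by \emph{main runs}. A contact is a site where main runs of two gadgets cross.

A link has three collinear rooms, with the root in the middle and one contact on each of its two main runs. An \AND{} is the same, with $\gamma$ on one run and $\alpha,\beta$ on the other. An \OR{} has root $(1,1)$ and three paths of rooms, in local plan coordinates before refinement:
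\[
(1,1),\,(1,0),\,(-2,0);\qquad (1,1),\,(0,1),\,(0,-2);\qquad (1,1),\,(3,1).
\]
Its contacts are $\lambda=(-1,0)$, $\rho=(0,-1)$, and $\mu=(2,1)$. The first two paths cross at $(0,0)$. We call the block there the \emph{guard}.

From each room, in each direction without a main run, a run leads to the side of the box. It meets no other room, by general position. We call it a \emph{ray} and include it in the gadget. Rays may cross other runs.

Now refine the tree of each gadget, rays included, so that its edges are the blocks of its runs. Its nodes, called \emph{slots}, are the rooms, the places between consecutive blocks of a run, and the far ends of the rays. A block lying in two runs gives two separate edges. Crossings do not join branches of the tree.

\paragraph*{Standard Configurations.}
Place one \emph{gap} at a slot of each link and \AND, and two gaps at slots of each \OR. The two edges of the guard divide the tree of an \OR{} into three parts. We require that each part contain at most one gap.

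For an edge $b$, let $n(b)$ be the number of gaps beyond $b$, as seen from the root. Displace its block from home along the run, away from the root, by
\begin{equation}\label{disp}
1-n(b)\quad\text{on a main run},\qquad\qquad -n(b)\quad\text{on a ray}.
\end{equation}
These displacements are measured in cells, and lie in $\{-1,0,1\}$. We require that no block be displaced along two runs. All other blocks stay at home. By (\ref{disp}), a gap at a slot other than a room is an empty slice of $c$ cells. At such a slot without a gap, there is no space along the run.

The \emph{chamber} of a room is its site, plus the strips vacated by adjacent blocks displaced away from it, minus the strips covered by blocks displaced into it. Every cell not covered by a block lies in a chamber or in one of the slices. Fill each chamber with unit squares, leaving exactly $c$ cells empty if its room has a gap, and none otherwise. The configurations obtained in this way are the standard ones. A gadget holds a contact when the block there is displaced along its run.

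\begin{lem}\label{unitclosed}
Every move from a standard configuration gives a standard configuration.
\end{lem}

\begin{proof}
A chamber is adjacent to no slice and to no other chamber, so a unit square can move only within its chamber.

A block displaced horizontally lies in an even row of sites and overlaps two columns of sites. One of these columns is odd, so pillars stop the block from moving vertically. The same holds with the directions exchanged.

Now consider a move of a block that is not displaced perpendicular to that move. If it lies in no run in this direction, it faces the side of the box or another block. That block is displaced at most one unit sideways, so it still covers $c-1\ge1$ of the cells needed. If the moving block does lie in a run, the same obstruction applies unless the slot ahead is a room or has a gap. A room without a gap has no empty cell. So the slot ahead has a gap.

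The move fills the $c$ empty cells of that gap, and empties $c$ cells at the slot behind. Thus it carries the gap across one edge of its own tree, preserving (\ref{disp}) and the counts in the chambers. If this edge belongs to a guard, the guard is not displaced along its other run. The other gap is then beyond the guard's other edge, so the moving gap enters a part with no gap.
\end{proof}

\begin{lem}\label{unitmoves}
A gap can be moved across any incident edge whose block is not displaced along another run.
\end{lem}

\begin{proof}
For a slice, move the block into it. Suppose the gap is at a room. The adjacent block on the side of the root, if any, has $n(b)\ge1$, so it does not protrude into the room. Any other adjacent block would protrude only with two gaps beyond it on a main run, or with one beyond it on a ray. The first needs three gaps, and the second needs two gaps in one part. So the chamber is the whole site together with some strips along its sides. It is connected, and it contains the $c$ cells in front of the block. Slide unit squares until these cells are empty, and move the block.
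\end{proof}

\begin{thm}\label{unit}
If $S=\{1\times1,\ c\times c\}$ with $c\ge2$, all three problems are PSPACE-complete.
\end{thm}

\begin{proof}
A contact with no gap beyond it is held. A link or \AND{} has one gap and two main runs, so it holds all contacts on one of them. An \OR{} has two gaps, and its three contacts lie on different branches, so it holds one. This gives (R1). At most one gap lies beyond any contact, so a displaced contact block can only return home. With Lemma~\ref{unitclosed}, this gives (R2) and (R4).

In a pure state the gaps are at end rooms of the main paths, so no ray displaces a block. To change state, move one gap to the vacant end room, by Lemma~\ref{unitmoves}. Its path meets only contacts held in the old or new state. In an \OR{} changing between $\mu$ and $\lambda$, the other gap stays beyond $\rho$, so the guard is free to move. The change between $\mu$ and $\rho$ is symmetric.

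For (R3) we must also specify the positions of the labeled unit squares in each pure state. The pure states of a gadget form a path under the allowed changes. Choose any arrangement in the starting state. Fix one move sequence for each edge of this path, use it to define the arrangement in the next state, and use its reverse to return. Unit squares never leave their chambers, so these choices for different gadgets are independent. Lemma~\ref{realize} now applies.
\end{proof}

\section{The Dichotomy}\label{easy}

\paragraph*{One Square.}
Let $S=\{a\times a\}$, and write $W=pa+r$ and $H=qa+s$ with $0\le r,s<a$. Call a configuration \emph{aligned} if all its coordinates are multiples of $a$. It is then a placement of pebbles on the $p\times q$ grid graph. Reachability between placements of labeled pebbles on a graph is decidable in polynomial time \cite{KMS}. We must account for positions that are not aligned.

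\begin{thm}\label{square}
If $S$ is a single square, all three problems are in P.
\end{thm}

\begin{proof}
Every configuration can be aligned. In order of increasing $x$, slide each block west to $a\lfloor x/a\rfloor$, and then do the same for $y$. A pebble move can be carried out by $a$ block moves.

For the converse, choose \emph{sample columns} $t_0,\dots,t_{p-1}$ with $ka\le t_k<(k+1)a$, such that any $a$ consecutive columns of the box include one. For example, take $t_k=ka+a-1$. Choose sample rows likewise. Send each block to the indices of the first sample column and row that it meets. This sends configurations to pebble placements, sends each move to at most one pebble move, and sends each aligned configuration to its own placement. So \textsc{Reconfigure} reduces to pebble reachability.

For \textsc{Relocate}, let the target of block $B$ be a position $(ia+\xi,\ ja+\eta)$ inside the box, with $0\le\xi,\eta<a$. Put $I=\{i\}$ if $\xi\le r$, and $I=\{i,i+1\}$ otherwise. Define $J$ similarly from $j,\eta,s$. We claim that the target is reachable if and only if pebble $B$ can reach $(i,j)$ with no other pebble in $I\times J$.

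Given such a placement, shift all blocks east by $\xi$ if $\xi\le r$, and north by $\eta$ if $\eta\le s$. Complete any remaining shift by moving $B$ alone through the empty space. Conversely, suppose $B$ is at the target. Use the sample columns above, except that if $\xi>r$ we take $t_k=ka+r$ for $k>i$. Treat the rows similarly. Then $B$ covers all sample cells indexed by $I\times J$, and the image placement is as required.

This pebble question has only one labeled pebble. The others can be rearranged arbitrarily within each component of the grid minus $B$, and there are at most two such components. So it suffices to search the polynomially many states that record the position of $B$ and the number of empty vertices in each component. Finally, \textsc{Move} reduces to four instances of \textsc{Relocate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{square} handles a single square. Section~\ref{model} reduces every other set to coprime sizes $a<c$. Theorem~\ref{thick} handles $a\ge2$, and Theorems~\ref{bars} and~\ref{unit} handle $a=1$.
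\end{proof}

\paragraph*{Higher Dimensions.}
The definitions extend to integer bricks in a $d$-dimensional box, each placed in any axis-parallel orientation.

\begin{cor}
For every fixed $d\ge2$ and every nonempty set of brick types, the three problems are in P if the set is a single cube, and PSPACE-complete otherwise.
\end{cor}

\begin{proof}
The proofs of Lemma~\ref{round} and Theorem~\ref{square} work coordinate by coordinate. If a brick has two different sides, use the planar instance for those sides, and let the remaining sides of the box equal those of the brick.

Otherwise we may assume there are two cubes, with coprime sides $a<c$. If $a=1$, give the box side $c$ in the extra directions. The proof of Theorem~\ref{unit} applies, with $c^{d-1}$ cells in each gap.

If $a\ge2$, give the box side $ac$ in the extra directions, and replace each square in Theorem~\ref{thick} by a full stack of cubes. The mechanism divides into layers. While all layers are standard, no cube can move in an extra direction: two cubes of one stack differ by at most $1$ in each planar coordinate, so their projections overlap. Any other move is a legal planar move in each layer that the cube meets. By induction, the filler stays fixed and the layers act as independent copies of the planar puzzle.
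\end{proof}

\section{Conclusion}

Unless $\mathrm{P}=\mathrm{PSPACE}$, the pieces of the Fifteen Puzzle are, up to scale, the only tractable set of sliding rectangles. One unequal pair of sides, or one more size of square, suffices for PSPACE-completeness, even when the goal is only to move a block.

Our classification concerns rectangles that may be placed in either orientation and that move by translation. Changing any of these assumptions leads to a question that we have not settled.

\begin{enumerate}
\item \textbf{Polyominoes.} By Theorem~\ref{main}, every set of polyominoes that contains a nonsquare rectangle or two different squares is hard. Is the unit square together with any other polyomino hard? Which single polyominoes are?
\item \textbf{Prescribed orientations.} What is the complexity for unit squares together with horizontal dominoes only? Our constructions need two shapes that differ in both width and height.
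\item \textbf{Rotation.} Congruent squares can tilt when the box has spare room. Does the problem for a single square remain in P if rotation is allowed?
\end{enumerate}

\end{document}
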